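\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Unconditionally Stable ADI Methods of Every Order for
Convection-Diffusion Problems with Mixed Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We construct dimension splitting methods of every order that have exactly the
steady states of the underlying system and are unconditionally contractive for
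linear convection-diffusion problems with mixed derivatives. The methods have
real coefficients and use a fixed number of one-dimensional solves per step.
The space dimension is arbitrary, the operators need not commute, convection
may dominate and the diffusion matrix may be singular. Full order is proved
under smoothness and boundary compatibility conditions. For parabolic problems
without compatibility we prove order two, up to a logarithm, and we show that
no uniformly stable rational splitting method attains a higher order on this
class. We also give an unconditionally stable second-order two-step method with
two solves per direction. The stability results cover the Heston model for all
correlations, with or without the Feller condition.
\end{abstract}

\section{Introduction}

This paper is about dimension splitting for stiff linear initial value problems
\begin{equation}\label{eq:ODE}
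u'(t)+Au(t)=f(t)\,,\qquad u(0)=u_0\,,
\end{equation}
in a finite-dimensional real inner product space $H$. Semi-discrete
convection-diffusion equations in $s$ space dimensions lead to decompositions
\begin{equation}\label{eq:Deco}
A=A_0+\sum_{j=1}^s C_j+\sum_{i,j=1}^s D_i^*\rho_{ij}D_j\,.
\end{equation}
Here $A_0$ is non-stiff, $C_j$ represents convection in direction $j$, and
$D_j:H\to G_j$ is a scaled difference in that direction. The operator
$\rho=(\rho_{ij})$ acts on the inner product space $G=G_1\times\cdots\times G_s$
and contains the correlations. For stability we will assume nothing but
\begin{equation}\label{eq:Ass}
C_j^*=-C_j\,,\qquad \rho=\rho^*,\quad 0\le\rho\le\Lambda I\,,\qquad \|A_0\|\le\omega\,.
\end{equation}
We write $D=(D_1,\ldots,D_s):H\to G$, $B_j=D_j^*D_j$ and
$A_{ij}=D_i^*\rho_{ij}D_j$. A method of alternating direction implicit (ADI)
type solves linear systems involving one direction $j$ only, and treats the
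mixed derivatives explicitly. Ideally it is accurate, stable for all step-sizes
$\dt$, and exact for steady states.

For the usual stabilizing correction methods, stability with mixed derivatives
has been studied by a von Neumann analysis, which presupposes commuting
operators. Results are available for pure diffusion in any dimension
\cite{CrSn88,GHHP18,HoMi13,HoWe09}, and for convection-diffusion in two
dimensions \cite{HoWe07}. For $s\ge3$ the Douglas method is not unconditionally
stable for pure convection \cite[Chap.\,IV]{HuVe03}. Hundsdorfer \&
in\,'t\,Hout \cite{HuHo17}, following Bruno \& Cubillos \cite{BrCu16}, used
multistep methods, which can have any order. They proved von Neumann stability
of two-step methods for 2D pure diffusion. With convection their evidence is
numerical, and it indicates a step-size restriction for their third-order
method. In their convergence theorem stability is a hypothesis.

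Commutativity is not needed for the multicomponent schemes of Abrashin
\cite{Ab99} and the related additive schemes in \cite{Va14}, which have order
one or two. The difficulty caused by mixed derivatives in that setting is
discussed in \cite{Va12}. Exponential splittings with positive coefficients
have order at most two \cite{Sh89,Su91}, and complex coefficients
\cite{CCDV09,HaOs09} require analytic semigroups. These splittings do not
preserve steady states. To our knowledge, no ADI method of order above two was
known to be both exact for steady states and unconditionally stable under
\eqref{eq:Ass}.

\subsection{Splitting methods with auxiliary variables}

Fix an integer $p\ge1$ and a parameter $\theta>0$, and put $\eps=\theta\dt$.
On $V=H\times G$ we introduce the skew-adjoint operators
\begin{equation}\label{eq:K}
K_j(u,q)=(\eps C_ju,\,0)\,,\qquad
K_{s+j}(u,q)=\sqrt\eps\,(D_j^*q_j,\,-D_ju)\qquad(j=1,\ldots,s),
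\end{equation}
where $G_j$ is regarded as a subspace of $G$. If $x=(u,q)$,
$(w,-g)=\sum_jK_jx$ and $q=\rho g$, then $w=\eps(A-A_0)u$. Thus all stiffness
now resides in one-dimensional skew-adjoint operators. For $j=1,\ldots,2s$ let
\begin{equation}\label{eq:SP}
S_j=K_j(I-K_j^2)^{-1},\quad P_j=-K_jS_j\,,\quad
\widetilde K_j=S_j\sum_{k=0}^{2p}P_j^k\,,\quad U_j=P_j^{p+1}.
\end{equation}
Since $I-P_j=(I-K_j^2)^{-1}$, we have $\widetilde K_j=K_j(I-P_j^{2p+1})$, so
$\widetilde K_j$ is a truncated series for $K_j$. The omitted part will be
supplied by a new unknown $z_j\in V$. We replace \eqref{eq:ODE} by the system
\begin{equation}\label{eq:Ext}
\left\{
\begin{aligned}
(w,-g)&=\sum_{j=1}^{2s}\big(\widetilde K_jx+U_jz_j\big)\,,\qquad x=(u,q),\quad q=\rho g\,,\\
u'&=f-A_0u-w/\eps\,,\\
\eps z_j'&=U_jx+S_jz_j\qquad(j=1,\ldots,2s)
\end{aligned}\right.
\end{equation}
for $X=(u,z_1,\ldots,z_{2s})$. The first line is explicit. Indeed,
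$\widetilde K_j$ is an odd function of $K_j$, so its block from $G$ to $G$
vanishes, and $g$, $q$ and $w$ can be computed in that order.

Write \eqref{eq:Ext} as $X'=-LX/\dt+(f,0)$. This system is integrated by the
Taylor method of a degree $\ell\ge p$ with $\ell\equiv3\pmod 4$:
\begin{equation}\label{eq:Meth}
\left\{
\begin{aligned}
Y_0&=X_n\,,\\
Y_k&=-LY_{k-1}+\dt^k\big(f_n^{(k-1)}(t_n),\,0\big)\qquad(k=1,\ldots,\ell),\\
X_{n+1}&=\textstyle\sum_{k=0}^\ell Y_k/k!\,.
\end{aligned}\right.
\end{equation}
Here $t_n=n\dt$, and $f_n$ is the polynomial interpolating $f$ at $\ell$
equidistant points of $[t_n,t_{n+1}]$. The first component $u_n$ of $X_n$
approximates $u(t_n)$. One may start with $X_0=(u_0,0)$.

The only matrices to be inverted are $I\pm\eps C_j$ and $I+\eps B_j$, because
\[
(I+\eps D_jD_j^*)^{-1}=I-\eps D_j(I+\eps B_j)^{-1}D_j^*\,.
\]
A step takes $\Oh(p\ell)$ such solves per direction, whatever the grid.

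The closest earlier methods are the kernel-based schemes of Christlieb and
coworkers \cite{CGJ17,WCJZ20}. They combine truncated resolvent series with
explicit Runge--Kutta methods, and unconditional stability is obtained in
\cite{CGJ17} up to order three. That idea is borrowed here. Truncation alone,
however, changes the steady states. The use of extra variables to retain them
is familiar from \cite{Ab99} and from resolvent splitting \cite{MaTa23}, and
coupling subsystems without loss of energy is the principle of wave digital
filters \cite{Fe86}. What is new is the system \eqref{eq:Ext}, which is bounded,
dissipative, exact at equilibrium and accurate to any order at the same time.

\subsection{Outline}

Section~\ref{Sect:Exas} lists problems of the form \eqref{eq:Deco}. In
Section~\ref{Sect:Stab} we prove that \eqref{eq:Meth} is unconditionally stable
and has the correct steady states, with a $\theta$ that depends only on $p$,
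$\ell$, $s$ and $\Lambda$ (Theorem~\ref{Thm:stab}). Section~\ref{Sect:Accu}
establishes convergence of order $p$ (Theorem~\ref{Thm:conv}). It also shows
that two is the exact order attainable without boundary compatibility
(Theorems~\ref{Thm:two} and~\ref{Thm:barrier}). A cheaper method of order two is
analyzed in Section~\ref{Sect:Two}. The Heston model is treated in
Section~\ref{Sect:Heston}, and Section~\ref{Sect:Concl} describes the limits of
the results.

\section{Examples}\label{Sect:Exas}

\noindent{\it Convection-diffusion on nonuniform grids\/}:
Consider, with a weight $\varpi>0$ and a symmetric positive semi-definite
matrix $a(x)$, the equation
\begin{equation}\label{eq:PDE}
u_t=\varpi^{-1}\nabla\cdot(\varpi\,a\nabla u)+c\cdot\nabla u-c_0u+f
\end{equation}
on any union of cells $Q$ of a tensor grid in $\R^s$. Dirichlet data are made
homogeneous by subtracting an extension. Give each pair $(Q,x)$, with $x$ a
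vertex of $Q$, the weight $2^{-s}\int_Q\varpi$. These weights define the inner
products of $H$, the functions on the vertices, and of $G_j$, the functions on
the pairs. Let $\delta_jv(Q,x)$ be the difference quotient along the edge of $Q$
through $x$ in direction $j$. Take $D_j=\sqrt{a_{jj}}\,\delta_j$ and let $\rho$
be the correlation matrix of $a$, with coefficients evaluated at the cell
centres. Define
\[
\ip{C_jv}{w}=\tfrac12\ip{c_jv}{\delta_jw}-\tfrac12\ip{c_jw}{\delta_jv}\,,\qquad
A_0=\operatorname{diag}\big(c_0+\tfrac12\varpi^{-1}\nabla\cdot(\varpi c)\big).
\]
This is the multilinear finite element method with vertex quadrature. The
matrices $C_j$ and $B_j$ are tridiagonal along grid lines. If $A_0$ is bounded,
then \eqref{eq:Ass} holds with $\Lambda=s$, and no smoothness or definiteness of
$a$ is involved.

\bigskip\noindent{\it Periodic problems\/}:
Let $\varpi=1$, and let $\delta_j$ be a central difference of order $r$ on a
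uniform periodic grid with mesh-width $h$. Then we can take $D_j=\delta_j$,
$\rho=a$, $C_j=-\frac12(c_j\delta_j+\delta_jc_j)$ and $A_0$ as above.

\bigskip\noindent{\it Sums of accretive terms\/}:
Any matrix with positive semi-definite symmetric part can be written as
$C_j+D_j^*D_j$. With $\rho=I$, every sum of such matrices is therefore included,
for instance upwind discretizations and symmetric hyperbolic systems.

\section{Stability for problems with mixed derivatives}\label{Sect:Stab}

The operators $S_j$ and $\widetilde K_j$ are skew-adjoint, and $P_j$ and $U_j$ are
self-adjoint. An eigenvalue $\mathrm i\lambda$ of $K_j$ corresponds to the
eigenvalue $\chi(\lambda^2)$ of $P_j$, where $\chi(y)=y/(1+y)$. Hence
$0\le P_j\le I$ and $\|S_j\|\le\frac12$. Also
$\|\widetilde K_j\|\le\sqrt{2p+1}$, because
\[
|\lambda|\big(1-\chi(\lambda^2)^{2p+1}\big)\le
|\lambda|\min\Big\{1,\frac{2p+1}{1+\lambda^2}\Big\}\le\sqrt{2p+1}\,.
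\]
Put $T_j=K_jP_j^p$ and $y_j=U_jx+S_jz_j$. From $T_jU_j=K_j-\widetilde K_j$ and
$T_jS_j=S_jT_j=-U_j$ we obtain the basic identity
\begin{equation}\label{eq:Basic}
\widetilde K_jx+U_jz_j=K_jx-T_jy_j\,.
\end{equation}
With $w$ and $x$ determined by the first line of \eqref{eq:Ext}, let
$\M X=(w,-y_1,\ldots,-y_{2s})$. Then
\[
LX=\theta^{-1}\M X+\dt\,(A_0u,\,0)\,.
\]
Two further operators connect $L$ with $A$. For $v\in H$ and $y\in V^{2s}$ let
\begin{align}
\E v&=(v,\,T_1x_v,\ldots,T_{2s}x_v)\,,& x_v&=(v,\sqrt\eps\,\rho Dv)\,,\label{eq:E}\\
\Psi y&=\alpha-\sqrt\eps\,D^*\rho\beta\,,& (\alpha,\beta)&=\textstyle\sum_jT_jy_j\,.\label{eq:Psi}
\end{align}

\begin{Lem}\label{Lem:struct}
Let $\nu=2s\sqrt{2p+1}+\sqrt{2s}$ and $\mu=\nu+\Lambda\nu^2$. Then:
\begin{itemize}
\item[\rm(a)] $\ip{\M X}{X}\ge0$ for all $X$, and $\|\M\|\le\mu$;
\item[\rm(b)] $L\E v=(\dt\,Av,\,0)$ for all $v\in H$;
\item[\rm(c)] if $X=(u,z)$ and $LX=(\xi,\eta)$, then $\dt\,Au=\xi-\Psi\eta$.
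\end{itemize}
\end{Lem}

\begin{proof}
(a) Taking the inner product of the first line of \eqref{eq:Ext} with $x$ gives
\[
\ip wu-\ip gq=\sum_j\ip{U_jz_j}{x}=\sum_j\ip{y_j}{z_j}\,.
\]
Hence $\ip{\M X}{X}=\ip{g}{\rho g}\ge0$. Now regard $(x,z)$ as independent
variables. The map $(x,z)\mapsto((w,-g),-y)$ has a block diagonal part of norm at
most $2s\sqrt{2p+1}$ and an off-diagonal part of norm at most $\sqrt{2s}$. As $g$
does not depend on $q$, we get $\|g\|\le\nu\|X\|$, and then
$\|\M X\|\le\nu(\|X\|+\|q\|)\le\mu\|X\|$.

(b) For $x=x_v$ and $z_j=T_jx_v$ we have $y_j=0$. By \eqref{eq:Basic},
\[
\sum_j(\widetilde K_jx+U_jz_j)=\sum_jK_jx_v=\big(\eps(A-A_0)v,\,-\sqrt\eps\,Dv\big)\,.
\]
So $x_v$ solves the first line of \eqref{eq:Ext}. That solution is unique, and
therefore $\M\E v=(\eps(A-A_0)v,0)$.

(c) By \eqref{eq:Basic}, $g=\sqrt\eps\,Du+\beta$ and
$w=\eps\sum_jC_ju+\sqrt\eps\,D^*\rho g-\alpha$. Thus $\eps(A-A_0)u=w+\Psi y$.
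Now divide by $\theta$ and add $\dt\,A_0u$.
\end{proof}

Let $R(\zeta)=\sum_{i=0}^\ell\zeta^i/i!$. The next lemma belongs to the strong
stability theory of Tadmor \cite{Ta02} and Sun \& Shu \cite{SuSh19}. We include
a proof along their lines.

\begin{Lem}\label{Lem:Taylor}
Let $\ell=2k-1$ with $k$ even. There is an $r_\ell\in(0,\frac12]$, depending only
on $\ell$, such that
\[
\|R(-Z)x\|^2\le\|x\|^2-\|Z^kx\|^2/(2k)!
\]
for all $x$ and all operators $Z$ with $Z+Z^*\ge0$ and $\|Z\|\le r_\ell$.
\end{Lem}

\begin{proof}
Let $\|Z\|\le r\le\frac12$; all constants below depend only on $k$. The form
$[x,y]=\ip{Zx}{y}+\ip{x}{Zy}$ is a semi-inner product, and its seminorm satisfies
$|x|^2\le2r\|x\|^2$. Put $x_i=Z^ix$, $a^2=\sum_{i<k}|x_i|^2$ and $b=\|x_k\|$. For
$i\ge k$ we have $\|x_i\|\le r^{i-k}b$ and $|x_i|\le\sqrt{2r}\,b$. The Gram matrix
of $1,t,\ldots,t^{k-1}$ on $[0,1]$ is positive definite, so for some $c>0$
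\[
\|e^{-Z}x\|^2=\|x\|^2-\int_0^1|e^{-tZ}x|^2\,dt\le\|x\|^2-ca^2+Crb^2.
\]
Next, $R(-Z)x=e^{-Z}x-d$ with $d=\sum_{j\ge2k}(-1)^jx_j/j!$ and $\|d\|\le Crb$.
Let $j\ge2k$. For $i<k$, repeated use of
$\ip{x_i}{x_j}=[x_i,x_{j-1}]-\ip{x_{i+1}}{x_{j-1}}$ gives
\[
\ip{x_i}{x_j}=(-1)^{k-i}\ip{x_k}{x_{i+j-k}}+\sum_{m=i}^{k-1}\pm[x_m,x_{i+j-1-m}]\,,
\]
where $i+j-1-m\ge k$. For $i\ge k$ we have $|\ip{x_i}{x_j}|\le rb^2$. Since $k$
is even, $\ip{x_0}{x_{2k}}=b^2+\Oh(\sqrt r\,ab)$. All other products
$\ip{x_i}{x_j}$ with $j\ge2k$ are $\Oh(rb^2+\sqrt r\,ab)$, uniformly in $i$ and
$j$. Expanding $\|e^{-Z}x-d\|^2$, we find
\[
\|R(-Z)x\|^2\le\|x\|^2-ca^2-\frac{2b^2}{(2k)!}+C\big(rb^2+\sqrt r\,ab\big)\,,
\]
and the assertion follows for small $r$.
\end{proof}

From now on, method \eqref{eq:Meth} is used with
\begin{equation}\label{eq:theta}
\theta\ge\mu/r_\ell\,,\qquad \omega\dt\le\tfrac12\,.
\end{equation}
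The second condition concerns only the non-stiff term and is void if $A_0=0$.
Note that $\|L\|\le1$. We write $\phi_k=\sum_{i=k}^\ell(-L)^{i-k}/i!$. Then
$R(-L)=I-L\phi_1$ and $\phi_1=I-L\phi_2$. As $\|\phi_2\|\le e-2<1$, the operator
$\phi_1$ has a uniformly bounded inverse.

\begin{Thm}\label{Thm:stab}
Assume \eqref{eq:Ass} and \eqref{eq:theta}. Then method \eqref{eq:Meth} has the
following properties.
\begin{itemize}
\item[\rm(a)] $\|R(-L)\|\le1+3\omega\dt$. In particular, if $f=0$ and
$X_0=(u_0,0)$, then $\|u_n\|\le e^{3\omega t_n}\|u_0\|$. For $A_0=0$ the method is
contractive for all $\dt>0$.
\item[\rm(b)] Let $f$ be constant. If $Av=f$, then $\E v$ is a fixed point of the
method. Conversely, the first component $v$ of any fixed point satisfies $Av=f$.
\item[\rm(c)] Let $A_0=0$, and let $f$ be constant and in the range of $A$. Then
$u_n$ converges to a solution of $Av=f$, for all $\dt>0$ and all $X_0$.
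\end{itemize}
\end{Thm}

\begin{proof}
(a) Lemmas~\ref{Lem:struct}(a) and \ref{Lem:Taylor} give
$\|R(-\M/\theta)\|\le1$. Further, $\|L-\M/\theta\|\le\omega\dt$, and
$Z\mapsto R(-Z)$ has Lipschitz constant at most $e$ on the unit ball.

(b) For constant $f$ the step is $X_{n+1}=X_n+\phi_1\big((\dt f,0)-LX_n\big)$. The
fixed points are thus the solutions of $LX=(\dt f,0)$, and
Lemma~\ref{Lem:struct}(b),(c) applies.

(c) Let $Av=f$ and $E_n=X_n-\E v$, so that $E_{n+1}=R(-L)E_n$. By
Lemma~\ref{Lem:Taylor}, $L^kE_n\to0$. Since $L+L^*\ge0$, we have
$\ker L=\ker L^*$. Hence the orthogonal complement of $\ker L$ is invariant, and
$L$ is invertible on it. The component of $E_n$ in this complement tends to zero,
and the component in $\ker L$ is constant. So $X_n$ converges to a fixed point.
\end{proof}

\section{Discretization errors and convergence}\label{Sect:Accu}

We consider $t_n\in[0,T]$. Constants in $\Oh$-terms may depend on $p$, $\ell$,
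$s$, $\theta$, $\Lambda$, $\omega$, $T$ and the bounds in the hypotheses, but
not otherwise on the operators or on the dimension of $H$. For an integer $m$
with $1\le m\le p$, the smoothness condition will be
\begin{equation}\tag{S$_m$}
f^{(\ell)},\quad u^{(k)},\quad C_j^mu^{(k)},\quad B_j^mu^{(k)},\quad
B_i^{m-1}A_{ij}u^{(k)}\;=\;\Oh(1)\qquad(0\le k\le\ell+1),
\end{equation}
on $[0,T]$ and for all $i,j$. Condition (S$_1$) only says that the solution and
the individual terms of the equation are smooth in time, as assumed in
\cite{HuHo17}. For $m\ge2$, compatibility at the boundary is implied as well.

\subsection{Error recursion}

Write $\E u(t)=(u(t),z_*(t))$ and $E_n=\E u(t_n)-X_n$. By
Lemma~\ref{Lem:struct}(b), the function $\E u$ satisfies \eqref{eq:Ext} up to the
residual $\varrho(t)=(0,z_*'(t))$:
\[
(\E u)'=-L\E u/\dt+(f,0)+\varrho\,.
\]
Differentiating repeatedly, we see that the differences
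$W_k=\dt^k\E u^{(k)}(t_n)-Y_k$ obey
\[
W_0=E_n\,,\qquad W_k=-LW_{k-1}+\dt^k\varrho^{(k-1)}(t_n)
+\dt^k\big((f-f_n)^{(k-1)}(t_n),\,0\big)\,.
\]
The last term is $\Oh(\dt^{\ell+1})$ if $f^{(\ell)}=\Oh(1)$. Provided also
$\E u^{(\ell+1)}=\Oh(1)$, Taylor's formula gives
\begin{equation}\label{eq:Rec}
E_{n+1}=R(-L)E_n+\delta_n\,,\qquad
\delta_n=\sum_{k=1}^\ell\dt^k\phi_k\,\varrho^{(k-1)}(t_n)+\Oh(\dt^{\ell+1})\,.
\end{equation}

\subsection{Local error bounds}

\begin{Lem}\label{Lem:z}
Under {\rm(S$_m$)} we have $z_*^{(k)}=\Oh(\dt^m)$ for $0\le k\le\ell+1$.
\end{Lem}

\begin{proof}
For $v\in H$ and $1\le i\le s$, the definitions give
\begin{align*}
T_ix_v&=\big(\eps C_i\,\chi(-\eps^2C_i^2)^p\,v,\;0\big)\,,\\
T_{s+i}x_v&=\Big(\eps\,\chi(\eps B_i)^p\sum_jA_{ij}v,\;-\sqrt\eps\,D_i\,\chi(\eps B_i)^p\,v\Big)\,.
\end{align*}
Since $\chi(y)\le\min\{1,y\}$, we have $\chi(y)^p\le y^\sigma$ for $y\ge0$ and
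$0\le\sigma\le p$. Taking $\sigma=(m-1)/2$, $m-1$ and $m-\frac12$ in the three
nonzero components, we obtain
\[
\|T_ix_v\|\le\eps^m\|C_i^mv\|\,,\qquad
\|T_{s+i}x_v\|\le\eps^m\Big(\sum_j\|B_i^{m-1}A_{ij}v\|+\|B_i^mv\|\Big)\,.
\]
Apply this with $v=u^{(k)}(t)$.
\end{proof}

As $m\le\ell$, it follows from \eqref{eq:Rec} that $\delta_n=\Oh(\dt^{m+1})$.

\subsection{Global error bounds}

The starting error $E_0$ vanishes if $X_0=\E u_0$. By Lemma~\ref{Lem:z} it is
$\Oh(\dt^m)$ if $X_0=(u_0,0)$. Summing \eqref{eq:Rec} with the help of
Theorem~\ref{Thm:stab}(a) thus proves the following result.

\begin{Thm}\label{Thm:conv}
Assume \eqref{eq:Ass}, \eqref{eq:theta} and {\rm(S$_m$)} with $1\le m\le p$. Then
method \eqref{eq:Meth}, started with $X_0=(u_0,0)$ or $X_0=\E u_0$, satisfies
$u(t_n)-u_n=\Oh(\dt^m)$ for $t_n\in[0,T]$.
\end{Thm}

\begin{Exa}
Consider the periodic problem of Section~\ref{Sect:Exas} with smooth
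coefficients and a smooth solution. The restriction of this solution to the grid
solves \eqref{eq:ODE} with $f$ perturbed by $\Oh(h^r)$. It satisfies (S$_p$)
uniformly in $h$, because differences of smooth functions are uniformly smooth.
By stability, the perturbation changes $u_n$ by $\Oh(h^r)$. The total error in
the discrete $L_2$-norm is therefore $\Oh(\dt^p+h^r)$. No relation between $\dt$
and $h$ is needed, and $a(x)$ may be singular anywhere.
\hfill$\Diamond$
\end{Exa}

With Dirichlet boundary conditions, in general only (S$_1$) can be expected. For
parabolic problems almost one order is then recovered by cancellation. Suppose
that $A$ is invertible and
\begin{equation}\label{eq:Par}
A^{-1}C_j,\;\; A^{-1}B_j,\;\; A^{-1}A_{ij}=\Oh(1)\,,\qquad
e^{-tA},\;\; tAe^{-tA}=\Oh(1)\quad(t>0)\,.
\end{equation}
These conditions express discrete elliptic regularity and analyticity. They hold,
for instance, for the heat equation on a box. In contrast to the convergence
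condition of \cite{HuHo17} for $s\ge3$, no products of stiff terms from different
directions occur.

\begin{Thm}\label{Thm:two}
Assume \eqref{eq:Ass}, \eqref{eq:theta}, {\rm(S$_1$)} and \eqref{eq:Par}. Then
for every $p\ge1$, method \eqref{eq:Meth} with $X_0=\E u_0$ satisfies
$u(t_n)-u_n=\Oh\big(\dt^2(1+\log n)\big)$ for $t_n\in(0,T]$.
\end{Thm}

\begin{proof}
We first show that $A^{-1}\Psi=\Oh(\dt)$. Let $[\,\cdot\,]_H$ denote the first
component in $V$, and let $1\le i\le s$. The contribution of $y_i$ to
\eqref{eq:Psi} is $\eps C_i[P_i^py_i]_H$. For $j=s+i$ we use both $T_j=K_jP_j^p$
and $T_j=-K_j^2S_jP_j^{p-1}$. This shows that the contribution of $y_j$ is
\[
\eps B_i\,[S_jP_j^{p-1}y_j]_H+\eps\sum_kA_{ki}\,[P_j^py_j]_H\,.
\]
The claim now follows from \eqref{eq:Par}.

By \eqref{eq:Rec} and Lemma~\ref{Lem:z},
$\delta_n=\dt\,\phi_1\varrho(t_n)+\Oh(\dt^3)$ with $\varrho,\varrho'=\Oh(\dt)$.
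Hence $\delta_0=\Oh(\dt^2)$ and $\delta_n-\delta_{n-1}=\Oh(\dt^3)$. The
differences $F_n=E_{n+1}-E_n$ satisfy $F_0=\delta_0$ and
$F_n=R(-L)F_{n-1}+\delta_n-\delta_{n-1}$, so that $F_n=\Oh(\dt^2)$. Multiplying
$F_n=-\phi_1LE_n+\delta_n$ by $\phi_1^{-1}=I+L\phi_1^{-1}\phi_2$ gives
\[
L\widehat E_n=-F_n+\dt\,\varrho(t_n)+\Oh(\dt^3)\,,\qquad
\widehat E_n=E_n+\phi_1^{-1}\phi_2F_n=E_{n+1}+\Oh(\dt^2)\,.
\]
Let $e_n=u(t_n)-u_n$. The first component of $L\widehat E_n$ is
$e_n-e_{n+1}+\Oh(\dt^3)$, and the other components are $\Oh(\dt^2)$.
Lemma~\ref{Lem:struct}(c) and the bound for $A^{-1}\Psi$ yield
\[
(I+\dt A)\,e_{n+1}=e_n+\dt A\,\xi_n+\eta_n\,,\qquad
\xi_n=\Oh(\dt^2)\,,\quad\eta_n=\Oh(\dt^3)\,.
\]
From the formula
\[
(I+\dt A)^{-k}=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-t}e^{-t\dt A}\,dt
\]
and \eqref{eq:Par} we get $(I+\dt A)^{-k}=\Oh(1)$ for $k\ge1$, and
$\dt A(I+\dt A)^{-k}=\Oh(1/k)$ for $k\ge2$. The latter bound also holds for $k=1$,
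since $\dt A(I+\dt A)^{-1}=I-(I+\dt A)^{-1}$. Summation of the recursion, with
$e_0=0$, completes the proof.
\end{proof}

\subsection{An order barrier}

The exponent two in Theorem~\ref{Thm:two} is not a defect of our construction.
Consider the scalar test problem for the 2D heat equation,
\begin{equation}\label{eq:Test}
u'+(b_1+b_2)u=f(t)\,,\qquad u(0)=0\,,\qquad b_1,b_2>0\,,
\end{equation}
with a fixed $f\in C^\infty(\R)$ such that $f(t)=0$ for $t\le\frac12$ and
$f(1)=1$. With $b=b_1+b_2$ we have $|bu^{(k)}|\le\max_{[0,1]}|f^{(k)}|$ on
$[0,1]$. Hence (S$_1$) and \eqref{eq:Par} hold uniformly in $b_1$ and $b_2$.

By a \emph{rational splitting method} we mean one that takes the form
\begin{equation}\label{eq:Gen}
X_{n+1}=\mathcal RX_n+\dt\sum_i\mathcal Q_i\,f(t_n+c_i\dt)\,,\qquad
u_n=\Gamma X_n\,,\qquad X_0=0
\end{equation}
on \eqref{eq:Test}. Here the sum is finite, and the entries of the matrices
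$\mathcal R$, $\mathcal Q_i$, $\Gamma$ are rational functions of
$\zeta_j=\dt\,b_j$ with denominators of the form $\pi_1(\zeta_1)\pi_2(\zeta_2)$.
This allows any fixed number of steps, stages and auxiliary variables, as well as
complex coefficients.

\begin{Thm}\label{Thm:barrier}
Suppose that $\mathcal R$ is bounded for large $\zeta_1,\zeta_2>0$, and that its
limit $\mathcal R_\infty$ at $(\infty,\infty)$ is power bounded. This holds in
particular if $\|\mathcal R^n\|$ is bounded uniformly in $n$ and
$\zeta_1,\zeta_2>0$. Then there is no $\eta>0$ for which
\[
\sup_{b_1,b_2>0}|u(1)-u_N|=\Oh(\dt^{2+\eta})\qquad(\dt=1/N\to0)\,.
\]
\end{Thm}

\begin{proof}
By the form of the denominators there is an integer $k\ge0$ such that all
entries, multiplied by $(\zeta_1\zeta_2)^{-k}$, are holomorphic in
$(1/\zeta_1,1/\zeta_2)$ near the origin. Boundedness excludes negative powers in
the Laurent series of $\mathcal R$. So $\mathcal R$ itself is holomorphic there,
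and the limit $\mathcal R_\infty$ exists.

Take $b_1=1/(\xi\dt^2)$ and $b_2=1/\dt^2$, so that
$(1/\zeta_1,1/\zeta_2)=(\xi\dt,\dt)$, and write $u_N=U(\xi)$. Fix $r>6$. For
complex $|\xi|\le r$ and small $\dt$ we have
$\|\mathcal R-\mathcal R_\infty\|\le C_r\dt$. Since $\mathcal R_\infty$ is power
bounded, the powers $\mathcal R^n$ with $n\le N$ are bounded by a constant
depending on $r$. Consequently the function
\[
W(\xi)=\xi^{2k}\big((1+\xi)\,U(\xi)-\dt^2\xi\big)
\]
is holomorphic on $|\xi|\le r$, with $|W|\le C_r\dt^{-4k}$ there. Moreover,
$W(-1)=\dt^2$.

Integration by parts gives $u(1)=1/b+\Oh(b^{-2})$, that is,
\[
u(1)=\dt^2\,\xi/(1+\xi)+\Oh(\dt^4)\qquad(0<\xi\le1)\,.
\]
If the stated error bound held with some $\eta\in(0,2]$, then we would have
$|W|\le C\dt^{2+\eta}$ on $[0,1]$. The substitution $\xi=(2+w+w^{-1})/4$ maps
$|w|=1$ onto $[0,1]$, maps the annulus $1\le|w|\le r$ into $|\xi|\le r$, and maps
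$w=-(3+2\sqrt2)$ to $\xi=-1$. Hadamard's three circles theorem gives
\[
\dt^2\le\big(C\dt^{2+\eta}\big)^{1-\sigma}\big(C_r\dt^{-4k}\big)^{\sigma},\qquad
\sigma=\log(3+2\sqrt2)/\log r\,.
\]
For large $r$ the exponent of $\dt$ on the right exceeds two. Letting $\dt\to0$
gives a contradiction.
\end{proof}

\begin{Rem}[Methods covered by the barrier]
Method \eqref{eq:Meth} is one of them. On \eqref{eq:Test}, with $D_j=\sqrt{b_j}$
and $\rho=I$, the nontrivial auxiliary variables are two pairs, which we write as
$z_{2+j}=(\alpha_j,\beta_j/\sqrt{\eps b_j})$. In the variables
$(u,\alpha_j,\beta_j)$ all coefficients are bounded rational functions of the
required form. For $\zeta_1,\zeta_2\to\infty$ the homogeneous system
\eqref{eq:Ext} becomes
\[
\eps u'=-\alpha_1-\alpha_2\,,\qquad\eps\alpha_j'=u\,,\qquad
\eps\beta_j'=(2p+1)u-\alpha_j-\beta_j\,,
\]
with eigenvalues $0,\pm\mathrm i\sqrt2,-1,-1$ times $1/\eps$. By
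Lemma~\ref{Lem:Taylor}, $\mathcal R_\infty$ has the simple eigenvalue $1$, and its
other eigenvalues lie inside the unit circle.

The methods of \cite{HuHo17} also have the form \eqref{eq:Gen}. Hence, for order
three or more, the stability hypothesis of the convergence theorem in that paper
cannot hold uniformly on \eqref{eq:Test}, even when the root condition is
satisfied for all finite $\zeta_1,\zeta_2$.
\hfill$\Diamond$
\end{Rem}

\section{A two-step method}\label{Sect:Two}

Order two can be had with two solves per direction, the same number as for the
modified Craig--Sneyd method \cite{HoWe09}. In this section let $\theta>s$,
$\gamma=\frac32\Lambda$ and
\[
N=I+\gamma\dt\sum_{j=1}^sB_j(I+s\gamma\dt B_j)^{-1},\qquad\text{so that}\quad I\le N\le2I\,.
\]
With $\nabla$ denoting the backward difference in $n$, the method is, for $n\ge1$,
\begin{equation}\label{eq:Two}
\left\{
\begin{aligned}
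v_{j,n}&=u_n-\theta\dt\,\nabla w_{j,n}\,,\qquad g_n=(D_1v_{1,n},\ldots,D_sv_{s,n})\,,\\
w_{j,n}&=C_jv_{j,n}+D_j^*\big[\rho(2g_{n-1}-g_{n-2})+\gamma\nabla g_n\big]_j\,,\\
u_{n+1}&=u_n+\dt\,N\big(\tfrac32r_n-\tfrac12r_{n-1}\big)\,,
\end{aligned}\right.
\end{equation}
where $r_n=f(t_n)-A_0u_n-w_n$ and $w_n=\sum_jw_{j,n}$. The first two lines are $s$
independent stabilizing corrections, with matrices $I+\theta\dt(C_j+\gamma B_j)$.
They resemble those of the multicomponent schemes \cite{Ab99,Va14}. The term
$\gamma\nabla g_n$ is a stabilization in the manner of Douglas \& Dupont
\cite{DoDu71}, and $N$ removes the first-order error that it introduces. With
$\fhi_j=C_ju+\sum_iA_{ji}u$ and $u'(0)=f(0)-Au_0$, we start from
\[
u_1=u_0+\dt\,u'(0)\,,\quad w_{j,0}=\fhi_j(0)\,,\quad g_0=Du_0\,,\quad
g_{-1}=D\big(u_0-\dt\,u'(0)\big)\,.
\]

For $W=(w_j)$ and $w=\sum_jw_j$, the quadratic form
$Q(W)=\theta\sum_j\|w_j\|^2-\frac12\ip{Nw}{w}$ is at least
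$(\theta-s)\sum_j\|w_j\|^2$. Put $|g|_\rho^2=\ip{\rho g}{g}$ and
$\bar u_n=u_{n+1}+\frac12\dt Nw_n$. We measure the state
$(u_{n+1},W_n,g_n,g_{n-1})$ by the seminorm $\Theta_n$ defined through
\[
\Theta_n^2=\ip{N^{-1}\bar u_n}{\bar u_n}+\dt^2Q(W_n)
+\dt\Big(\tfrac12|g_n|_\rho^2+\tfrac12|\nabla g_n|_\rho^2
+\ip{(\gamma I-\tfrac32\rho)g_n}{g_n}\Big)\,.
\]
Clearly $\|u_{n+1}\|\le C\Theta_n$, with $C$ depending only on $s$ and $\theta$.

\begin{Thm}\label{Thm:twostep}
Assume \eqref{eq:Ass}. For constant $f$, the steady states of \eqref{eq:Two} are
given by the solutions of $Au=f$. If $f=0$ and $A_0=0$, then
$\Theta_n\le\Theta_{n-1}$ for all $\dt>0$. In the general case, suppose that all
products of at most two of the operators $C_j$, $B_j$, $A_{ij}$, applied to
$u^{(k)}$ with $0\le k\le3$, are $\Oh(1)$ on $[0,T]$. Then
$u(t_n)-u_n=\Oh(\dt^2)$ for $t_n\in[0,T]$.
\end{Thm}

\begin{proof}
In a steady state $v_j=u$, $g=Du$ and $r=f-Au=0$, and conversely.

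(i) Let $f=0$ and $A_0=0$. Then $\nabla\bar u_n=-\dt Nw_n$ and
$u_n=\frac12(\bar u_n+\bar u_{n-1})+\frac12\dt N\nabla w_n$. Let
$J=\sum_j\ip{w_{j,n}}{v_{j,n}}$, and let $Q(\cdot,\cdot)$ be the bilinear form of
$Q$. The first line of \eqref{eq:Two} gives
\[
2\dt\,J=-\nabla\ip{N^{-1}\bar u_n}{\bar u_n}-2\dt^2Q(W_n,\nabla W_n)
\le-\nabla\Big(\ip{N^{-1}\bar u_n}{\bar u_n}+\dt^2Q(W_n)\Big)\,.
\]
Since $C_j$ is skew-adjoint, the second line gives
\[
J=\ip{\rho(2g_{n-1}-g_{n-2}+\tfrac32\nabla g_n)}{g_n}
+\ip{(\gamma I-\tfrac32\rho)\nabla g_n}{g_n}\,.
\]
The last term is at least $\frac12\nabla\ip{(\gamma I-\frac32\rho)g_n}{g_n}$. By
direct expansion, the first term equals
\[
\big|g_n+\tfrac12g_{n-1}-\tfrac12g_{n-2}\big|_\rho^2
+\tfrac14\nabla\big(|g_n|_\rho^2+|\nabla g_n|_\rho^2\big)\,.
\]
Together these relations show that $\Theta_n\le\Theta_{n-1}$.

(ii) Now add perturbations $\sigma_{j,n}$ to the second line and $d_n$ to the
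third line of this homogeneous recursion. An unperturbed step from the same data,
but with $w_{j,n-1}-\sigma_{j,n}$ in place of $w_{j,n-1}$, produces the same
$g_n$. It produces $w_{j,n}-\sigma_{j,n}$ and
$u_{n+1}-d_n+\dt N\sum_j\sigma_{j,n}$ in place of $w_{j,n}$ and $u_{n+1}$. By (i)
and the triangle inequality,
\begin{equation}\label{eq:Pert}
\Theta_n\le\Theta_{n-1}+C\Big(\|d_n\|+\dt\sum_j\|\sigma_{j,n}\|\Big)\,.
\end{equation}

(iii) Extend $u$ to $t<0$ by its cubic Taylor polynomial, and insert into
\eqref{eq:Two} the values
\[
\widetilde u_n=u(t_n)\,,\qquad
\widetilde w_{j,n}=\fhi_j(t_n)+\gamma\dt B_ju'(t_n)\,,\qquad
\widetilde v_{j,n}=\widetilde u_n-\theta\dt\,\nabla\widetilde w_{j,n}\,.
\]
The difference $\widetilde v_{j,n}-\widetilde u_n$ is $\Oh(\dt^2)$, and it remains
so after one of the operators $C_i$, $B_i$, $A_{ik}$ is applied. By Taylor
expansion, the residual in the second line is $\Oh(\dt^2)$. Further,
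$\widetilde r_n=u'(t_n)-\gamma\dt\sum_jB_ju'(t_n)$ and
\[
N=I+\gamma\dt\sum_jB_j-s\gamma^2\dt^2\sum_j(I+s\gamma\dt B_j)^{-1}B_j^2\,.
\]
Using this for the term $u'(t_n)$, and the definition of $N$ for the other term,
we get $N\widetilde r_n=u'(t_n)+\Oh(\dt^2)$. So the residual in the third line is
$\Oh(\dt^3)$.

Apply \eqref{eq:Pert} to the errors, with $e_n=\widetilde u_n-u_n$, including
$-\dt NA_0(\frac32e_n-\frac12e_{n-1})$ in $d_n$. The starting errors are
$\Oh(\dt^2)$ in $u_1$ and $\Oh(\dt)$ in $w_{j,0}$. They are $\Oh(\dt^2)$ in $g_0$
and $g_{-1}$, because $\|D_jv\|^2\le\|v\|\,\|B_jv\|$. Thus $\Theta_0=\Oh(\dt^2)$,
and the discrete Gronwall inequality finishes the proof.
\end{proof}

\section{Application to the Heston model}\label{Sect:Heston}

In the Heston model \cite{H93}, with asset price $S$ and variance $v$, the option
value satisfies
\[
u_t=\tfrac12S^2v\,u_{SS}+\hat\rho\sigma Sv\,u_{Sv}+\tfrac12\sigma^2v\,u_{vv}
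+(r_d-r_f)S\,u_S+\kappa(\eta-v)\,u_v-r_du\,,
\]
with $\kappa,\eta,\sigma>0$ and correlation $\hat\rho\in[-1,1]$. We truncate the
domain to $[0,S_{\max}]\times[0,V_{\max}]$ and prescribe Dirichlet data at
$S=S_{\max}$ and $v=V_{\max}$. As in \cite{DaFe11} we use the weight
$\varpi=v^{\beta-1}$, where $\beta=2\kappa\eta/\sigma^2$. The equation then takes
the form \eqref{eq:PDE} with $c_0=r_d$ and
\[
a=\frac v2\begin{pmatrix}S^2&\hat\rho\sigma S\\ \hat\rho\sigma S&\sigma^2\end{pmatrix},\qquad
c=\begin{pmatrix}(r_d-r_f-v-\frac12\hat\rho\sigma\beta)\,S\\ -(\kappa+\frac12\hat\rho\sigma)\,v\end{pmatrix}.
\]
The normal components of $\varpi a$ and $\varpi c$ vanish at $S=0$ and at $v=0$,
so no conditions are imposed there. Moreover,
\[
\varpi^{-1}\nabla\cdot(\varpi c)=r_d-r_f-v-(\kappa+\hat\rho\sigma)\beta
\]
is bounded. On any tensor grid, the first discretization of
Section~\ref{Sect:Exas} therefore satisfies \eqref{eq:Ass} with $\Lambda=2$ and
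with an $\omega$ that is independent of the grid.

Theorems~\ref{Thm:stab} and~\ref{Thm:twostep} thus provide stable methods for the
actual variable-coefficient problem, in the weighted discrete $L_2$-norm and the
seminorm $\Theta_n$, respectively. This includes $\hat\rho=\pm1$, violation of the
Feller condition $\beta\ge1$, and dominant convection. The spatial discretization
differs from the one in \cite{HuHo17}. The smoothness conditions of the
convergence theorems are not claimed for nonsmooth payoffs.

\section{Concluding remarks}\label{Sect:Concl}

Unconditional stability and exact steady states place no limit on the order of
ADI methods, even with mixed derivatives, convection and non-commuting terms in
any dimension. The methods lie outside the scope of the barrier of
\cite{Sh89,Su91}, since they are not combinations of products of exponentials.
They treat the skew-adjoint and self-adjoint parts separately and store auxiliary
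vectors. The actual limit comes from incompatibility at the boundary, and for
uniformly stable rational methods that limit is order two.

The results concern linear problems with time-independent operators and constant
step-sizes. The values of $\theta$ supplied by the proofs are large and have not
been optimized, and the error constants grow with them. No numerical comparison
with existing methods has been made. We do not know whether the logarithm in
Theorem~\ref{Thm:two} can be removed.

\end{document}
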